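\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title[Enriques surfaces and minimum entropy]{A short proof of the minimum entropy theorem for complex Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso and Yu found the minimum positive entropy of complex Enriques surface automorphisms by computer algebra. Starting from the same list of candidates, due to Matsumoto, Ohashi and Rams, we give a proof of their theorem which can be checked by hand.
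\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\C$. Our purpose is to give a short proof of the theorem of Oguiso and Yu \cite{OY20} on the entropy of Enriques surface automorphisms.

An automorphism $f$ of a compact K\"ahler surface has entropy $\log d_1(f)$, where $d_1(f)$ is the spectral radius of $f^*$ on $H^2$. If $d_1(f)>1$, then $d_1(f)$ is a Salem number (quadratic units included), and it is at least Lehmer's number $1.17628\ldots$ (\cite{Mc02}, \cite{Mc07}). This bound is attained on rational surfaces and on K3 surfaces (\cite{Mc07}, \cite{Mc16}), but not on Enriques surfaces \cite{Og10}. Dolgachev \cite{Do16} found an Enriques surface automorphism with $d_1(f)=2.08101\ldots$, and the minimum was then determined in \cite{OY20}.

\begin{theorem}[Oguiso--Yu]\label{thm:main}
Let $\tau_8=1.58234\ldots$ be the largest real root of
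$$S_8(x)=x^6-x^4-2x^3-x^2+1.$$
Every Enriques surface automorphism $f$ of positive entropy satisfies $d_1(f)\ge\tau_8$, and equality holds for some $f$.
\end{theorem}

We start, as \cite{OY20} does, from the following earlier result. It combines the published tables of small Salem numbers with two arithmetic tests, and it is the only place where we depend on a machine enumeration.

\begin{theorem}[{\cite[Remark 3.5 and Appendix]{MOR17}}]\label{thm:MOR}
If $f$ is an Enriques surface automorphism with $1<d_1(f)<\tau_8$, then $d_1(f)$ is one of the numbers $\tau_1,\dots,\tau_7$ of Table \ref{tab:salem}.
\end{theorem}

So two things must be shown: (i) $\tau_8$ occurs, and (ii) $\tau_1,\dots,\tau_7$ do not. In \cite{OY20}, (i) is verified by a positivity algorithm on a lattice of rank $18$. For (ii), isometries are listed by means of class numbers and units, their gluings are enumerated, and the results are tested by the same algorithm. Brandhorst and Zach \cite{BZ25} later found equations for the example in (i), again by computer. Brandhorst, Rams and Shimada \cite{BRS19} extended the exclusion of $\tau_3$ to a general constraint modulo $2$.

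Our main new tool is Theorem \ref{thm:isotropic}. For any isometry $g$ of the Enriques lattice with spectral radius $>1$, it gives an isotropic vector $F$ close to the axis of $g$. When the spectral radius is small, the integers $F\cdot g^kF$ have very few possibilities, and one can write down a root, such as $g^2F-F$, whose hyperplane crosses the axis. On the other hand, Theorem \ref{thm:nodal} shows from its class modulo $2$ that this root is effective up to sign. This contradiction proves (ii) in Section \ref{sect:out}. The orbit of an isotropic vector also reduces positivity in (i) to a parity check (Section \ref{sect:real}). No class numbers, unit groups or positivity algorithm are needed.

Let us say what is borrowed. Obstructing roots are due to McMullen \cite{Mc16}, the description of $(-2)$-curves modulo $2$ to Nikulin \cite{Ni84}, and the use of ${\rm I}_{2,10}$ to Allcock \cite{Al00}. From \cite{OY20} we take the idea of finding root lattices in the cyclotomic parts of the anti-invariant lattice. Proposition \ref{prop:torelli} is a variant of their realization criterion, and our example is modelled on the invariants of theirs. We use none of their results in our proofs. Lemma \ref{lem:delta} was known for automorphisms of finite order \cite[Proposition 3.2]{Oh15}, and orders divisible by $7$ or $9$ were excluded in \cite{BRS19}. Theorem \ref{thm:isotropic} bounds a Hurwitz constant (cf.\ \cite{HP99}); with $1$ in place of $8/9$ it follows from the classical inequality $\Phi(H)^2\le H^2$ of \cite{CD89}. The interlacing in Lemma \ref{lem:interlace} is familiar from hypergeometric groups \cite{BH89}.

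The proof leaves one natural question open.

\begin{question}
What is the best constant in Theorem \ref{thm:isotropic}?
\end{question}

\section{Lattices}

In this section, we fix notation and collect the classical facts that we need.

A {\it root} is a vector of square $-2$. The lattices $A_k,D_k,E_6,E_8$ are negative definite, $U$ is the hyperbolic plane, and $E=U\oplus E_8$ is the Enriques lattice. The group ${\rm O}^+(E)$ consists of the isometries preserving the positive cone. We write $L(n)$ for $L$ with its form multiplied by $n$, and $\Phi_n$ for the $n$-th cyclotomic polynomial. A bar over a lattice vector, sublattice or isometry denotes reduction modulo $2$. If $L$ is even, then $L/2L$ carries the quadratic form $q(\bar v)=v^2/2 \bmod 2$. We call $\bar v$ {\it singular} or {\it nonsingular} according as $q(\bar v)=0$ or $1$.

\begin{itemize}
\item[(L1)] Let $L$ be a primitive non-degenerate sublattice of a unimodular lattice. The latter projects onto $L^*$, and this identifies $L^*/L$ with $(L^\perp)^*/L^\perp$, compatibly with isometries and with opposite forms \cite{Ni80}.
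\item[(L2)] An even negative definite lattice of rank $4,6,6,8$ whose determinant divides $5,7,3,1$ respectively is $A_4,A_6,E_6,E_8$ respectively \cite[Table 1]{CS88}.
\item[(L3)] Hermite's constant is at most $2$ in rank $\le8$ \cite[Chapter 1]{CS99}.
\item[(L4)] For the metric $|v|^2=-v^2$, the Delaunay cells of $E_8$ are regular simplices and cross-polytopes of circumradius $\le1$ \cite[Chapter 21]{CS99}. Their facets are regular $7$-simplices of edge $\sqrt2$, hence of circumradius $\sqrt{7/8}$.
\end{itemize}

\begin{lemma}[{cf.\ \cite[Theorem 6.1]{GM02}}]\label{lem:square}
The characteristic polynomial $\chi$ of any $g\in{\rm O}(E)$ has the property that $|\chi(1)|$ and $|\chi(-1)|$ are squares, possibly zero.
\end{lemma}

\begin{proof}
If $\chi(1)\ne0$, then $((1-g)^{-1}v)\cdot v' \bmod \Z$ is a perfect pairing on $E/(1-g)E$. It is alternating, because $((1-g)^{-1}v)\cdot v=v^2/2$. So this group has square order. The same applies to $-g$.
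\end{proof}

\begin{lemma}\label{lem:three}
Let $K$ be an even negative definite lattice of rank $2k\le8$, with an isometry $h$ such that $h^2+h+1=0$ and $(h-1)K^*\subset K$. Then $K$ is $A_2^k$, $E_6$, $E_6\oplus A_2$ or $E_8$, and $h$ preserves each summand.
\end{lemma}

\begin{proof}
We have $\det K\le3^k$ and $2\sqrt3<4$. So $K$ has a root $\alpha$ by (L3), and $\alpha,h\alpha$ span an $A_2$. Since $(h-1)A_2^*\subset A_2$, its orthogonal complement satisfies the same hypotheses. By induction $K\supset A_2^k$ with $h$-stable summands. Now $K/A_2^k$ is a self-orthogonal ternary code of length $\le4$. It is zero, or spanned by a word of weight $3$, or the tetracode.
\end{proof}

\section{Enriques surfaces and nodal roots}

In this section, we translate the problem into lattice theory (Proposition \ref{prop:torelli}). We then show that the action modulo $2$ forces certain roots to be effective up to sign (Theorem \ref{thm:nodal}).

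Let $I$ be the odd unimodular lattice of signature $(2,10)$ and $I_0\cong U(2)\oplus E$ its even sublattice. Let $w$ be a characteristic vector of $I$. Recall that every such vector has square divisible by $8$. We put
$$V=E/2E,\qquad V(I)=I_0/(2I+\Z w)=\bar w^\perp/\langle\bar w\rangle ,$$
both with the quadratic form $v^2/2 \bmod 2$.

\begin{definition}
A {\it datum} $(g,\varphi,\theta,\omega)$ consists of $g\in{\rm O}^+(E)$, $\varphi\in{\rm O}(I)$, an isometry $\theta:V\to V(I)$ and a vector $\omega\in I\otimes\C$ such that:

1) $\theta\bar g=\bar\varphi\theta$;

2) $\omega^2=0$, the real and imaginary parts of $\omega$ span a positive definite plane, and $\varphi\omega=\delta\omega$ for some $\delta\in\C$;

3) the negative definite lattice $N=I\cap\omega^\perp$ has no vector of square $-1$.

A root $r\in E$ is {\it nodal} if $\theta(\bar r)=\bar\alpha$ for some root $\alpha\in N$.
\end{definition}

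By 2), $\varphi$ lies in a compact group, so it has finite order. We often identify $V$ with $V(I)$ by $\theta$. If $g$ has spectral radius $\tau>1$, we let $\ell_\pm$ be its eigenvectors for $\tau^{\pm1}$ on the boundary of the positive cone. We call a vector $r$ {\it crossing} if $(r\cdot\ell_+)(r\cdot\ell_-)<0$.

\begin{proposition}\label{prop:torelli}
1) The action $g$ of an Enriques surface automorphism on $E$ is part of a datum. If the entropy is positive, then no nodal root is crossing.

2) Given a datum, suppose that some $H\in E\otimes\R$ with $H^2>0$ satisfies $(r\cdot H)(r\cdot gH)>0$ for all nodal roots $r$. Then $g$ is induced by an Enriques surface automorphism, and a lift to the K3 cover acts on $H^2$ by $(g,\varphi)$ and on the $2$-form by $\delta$.
\end{proposition}

\begin{proof}
Consider
$$L_\theta=\{(e,v)\in E\oplus I_0\mid\theta(\bar e)=\bar v\},\qquad (e,v)^2=\tfrac12(e^2+v^2).$$
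This lattice is even and unimodular of signature $(3,19)$. The involution $\sigma=(1,-1)$ has fixed lattice $E(2)$.

1) Let $X$ be the K3 cover. The covering involution has eigenlattices $L^+=E(2)$ and $L^-\cong U\oplus E(2)$ \cite[VIII.19]{BHPV04}. Thus $(L^+)^*(2)=E$ and $(L^-)^*(2)\cong I_0$, and (L1) gives $H^2(X,\Z)=L_\theta$ for some $\theta$. A lift of the automorphism acts by a pair $(g,\varphi)$, and $\varphi$ preserves $I$, the only odd unimodular overlattice of $I_0$. Let $\omega$ be the period.

Every root of ${\rm NS}(X)$ is effective up to sign. A vector $v\in N$ of square $-1$ would give a root $(0,2v)$ orthogonal to the pull-back of an ample class, so there is none. A nodal root $r$ gives a root $(r,\alpha)\in{\rm NS}(X)$. Since $\ell_\pm$ are nef, $r$ is not crossing.

2) Let $(e,v)$ be a root of $L_\theta\cap\omega^\perp$, so that $v\in N$ and $e^2+v^2=-4$. Then $v\neq0$, as $2E$ has no vector of square $-4$. Also $e\ne0$, as otherwise $v$ is characteristic or twice a vector of square $-1$. Hence either $e$ is a nodal root, or $e\neq0$ and $e^2\ge0$. In both cases $(e\cdot H)(e\cdot gH)>0$.

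So $\sigma$ and $(g,\varphi)$ preserve the Weyl chamber containing $(H,0)$. By surjectivity of the period map and the Torelli theorem \cite[VIII]{BHPV04}, they come from commuting automorphisms of a K3 surface. An anti-symplectic involution with fixed lattice $E(2)$ acts freely \cite[Theorem 4.2.2]{Ni83}, and we pass to the quotient.
\end{proof}

\begin{lemma}\label{lem:delta}
For any datum, the order of $\delta$ is a power of $2$.
\end{lemma}

\begin{proof}
Otherwise, after taking a power, $\delta\ne1$ and the order of $\varphi$ is a power of an odd prime $p\le13$. There are $527\cdot2^8=17\cdot31\cdot2^8$ ordered pairs of singular vectors with product $1$ in $V(I)$, so $\bar\varphi$ fixes one of them. Change $\theta$ so that this pair spans $\bar U$. Since ${\rm O}(E_8)\to{\rm O}(\bar E_8)$ is onto, we can then change $g$ to an element of ${\rm O}(E_8)$ and obtain a new datum. Now $g$ fixes a vector $H_0\in U$ of positive square.

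If $r$ is nodal and $\theta(\bar r)=\bar\alpha$, the pair of reflections in $r$ and $\alpha$ is compatible with $\theta$ and fixes $\omega$. So the nodal roots in $H_0^\perp$ form a finite root system. Composing $(g,\varphi)$ with such pairs, we may assume that $g$ fixes a Weyl vector $\rho$ of this system. Proposition \ref{prop:torelli} 2) then applies to $H=H_0+\varepsilon\rho$ for small $\varepsilon>0$.

We get a K3 surface $X$ with a free involution $\sigma$ and a commuting automorphism of finite order acting on the $2$-form by $\delta$. Some power $\gamma$ of it has odd order and still acts nontrivially on the $2$-form. Then $\chi(\mathcal O_{X/\gamma})=1$. But $\sigma$ acts freely on $X/\gamma$, since $\gamma$ has odd order. So this Euler characteristic is even, a contradiction.
\end{proof}

For odd $n$, let $V_n\subset V$ be the kernel of a high power of $\Phi_n(\bar g)$. Then $V$ is the orthogonal sum of the $V_n$.

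\begin{theorem}\label{thm:nodal}
Fix a datum. Let $n>1$ be odd and coprime to every other $n'$ with $V_{n'}\ne0$. Then $V_n=K/2K$ for a $\varphi$-stable even primitive sublattice $K\subset N$. Moreover:

1) If $(n,\dim V_n)=(5,4)$, $(9,6)$ or $(15,8)$, then every root $r$ with $\bar r\in V_n$ is nodal.

2) If $(n,\dim V_n)=(7,6)$, then a root $r$ with $\bar r\in V_7$ is nodal as soon as $r\cdot gr$ or $r\cdot g^2r$ is even.

3) If $n=3$ and $\dim V_3\le8$, then $K$ is as in Lemma \ref{lem:three}.
\end{theorem}

\begin{proof}
Let $h$ be the power of $\varphi$ of odd order for which the order of $\varphi h^{-1}$ is a power of $2$. Put $K_m={\rm Ker}\,\Phi_m(h)\subset I$ and $K=K_n$. The orthogonal sum of the $K_m$ has odd index in $I$. As $h$ fixes $\bar w$, we have $\bar w\in\bar K_1$. So $K$ is even and $K/2K=V_n$. By Lemma \ref{lem:delta}, $h\omega=\omega$, so $K\subset N$.

By coprimality, some power of $h$ equals $h$ on $K$ and $1$ on $K^\perp$. Hence $(h-1)K^*\subset K$ by (L1). This proves 3). For $n=5,7,9,15$ it shows that $\det K$ divides $\Phi_n(1)$, so $K=A_4,A_6,E_6,E_8$ by (L2).

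The lattices $A_4,E_6,E_8$ have $10,36,120$ positive roots. These are distinct modulo $2$ and exhaust the nonsingular vectors, which proves 1). Finally, $\bar A_6$ is the space of even subsets of $\Z/7$, and $\bar g=\bar h$ acts by a translation. The nonsingular vectors are the subsets of size $2$, which come from roots, and those of size $6$. A subset of size $6$ meets each of its other translates in $5$ elements. This proves 2).
\end{proof}

\section{Isotropic vectors near the axis}

In this section, we prove our main tool (Theorem \ref{thm:isotropic}) and put it in the form in which it will be applied (Lemma \ref{lem:interlace}).

Let $g\in{\rm O}^+(E)$ have spectral radius $\tau>1$. Let $F\in E$ be a nonzero isotropic vector in the closed positive cone. Its projection to the plane spanned by $\ell_\pm$ has square
$$a(F)=2(F\cdot\ell_+)(F\cdot\ell_-)/(\ell_+\cdot\ell_-).$$
This is positive, since the lines $\R\ell_\pm$ are irrational.

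\begin{theorem}\label{thm:isotropic}
There is such a vector $F$ with $a(F)\le8/9$.
\end{theorem}

\begin{proof}
Modulo powers of $g$ we may assume $\tau^{-1}\le(F\cdot\ell_+)/(F\cdot\ell_-)\le\tau$. Then a bound on $a(F)$ bounds $F\cdot(\ell_++\ell_-)$ and leaves finitely many $F$. So some primitive $F$ minimizes $a=a(F)$. Write $E=U\oplus E_8$, where $U$ has isotropic basis $F,F'$ with $F\cdot F'=1$. For $\xi\in E_8\otimes\R$ put $[\xi]=F'+\frac12|\xi|^2F+\xi$. Then
$$[\xi]\cdot F=1,\qquad[\xi]\cdot[\xi']=\tfrac12|\xi-\xi'|^2 .$$
After scaling, $\ell_\pm=[\xi_\pm]$, and $|\xi_+-\xi_-|^2=4/a$. For $p\in E_8$, the inequality $a([p])\ge a$ reads $|p-\xi_+|\,|p-\xi_-|\ge2$.

For $|s|\le1$ put $z_s=\frac{1+s}2\xi_++\frac{1-s}2\xi_-$ and $\kappa=\sqrt{1-s^2}$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:far}
|p-z_s|^2=\tfrac{1+s}2|p-\xi_+|^2+\tfrac{1-s}2|p-\xi_-|^2-\kappa^2/a\ \ge\ 2\kappa-\kappa^2/a .
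\end{equation}
On the other hand, let $z=\sum c_ip_i$ be a convex combination of lattice points on a sphere with centre $o$ and radius $\varrho$. Then
\begin{equation}\label{eq:near}
\min_i|p_i-z|^2\le\sum c_i|p_i-z|^2=\varrho^2-|z-o|^2 .
\end{equation}
Taking $s=0$ and using (L4), we get $a\le1$. So the segment $\{z_s:|s|\le3/5\}$ has length at least $6/5$.

Suppose $a>8/9$. On this segment $4/5\le\kappa\le1$, so \eqref{eq:far} gives $|p-z_s|^2>7/8$ for all $p\in E_8$. By \eqref{eq:near} and (L4), the segment meets no facet. It therefore lies in a single Delaunay cell, and by \eqref{eq:near} it stays within $\sqrt{1/8}$ of the centre. So its length is less than $1$, a contradiction.
\end{proof}

Fix such an $F$, and put $a=a(F)$ and $F_k=g^kF$. The characteristic polynomial of $g$ is $S(x)C(x)$, where $S$ is the minimal polynomial of $\tau$ and $C$ is a product of cyclotomic polynomials. We write
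$$y=x+x^{-1},\qquad S(x)=x^{\deg R}R(y),\qquad t=\tau+\tau^{-1},$$
and let $x$ act as $g$. The lattice $E_S={\rm Ker}\,S(g)$ is hyperbolic, and $E_C=E_S^\perp$ is negative definite. We write $v=v_S+v_C$ accordingly.

The eigenspace of $y$ for $t$ is spanned by $\ell_\pm$. The other eigenvalues $\eta$ lie in $[-2,2]$, and we let $-\mu(\eta)\le0$ be the square of the $\eta$-component of $F$. Then
\begin{equation}\label{eq:Lambda}
\Lambda(p):=F\cdot p(y)F=a\,p(t)-\sum_\eta\mu(\eta)p(\eta),\qquad\sum_\eta\mu(\eta)=a\le\tfrac89 .
\end{equation}
Every $p\in\Z[y]$ is an integral combination of $1$ and the $x^k+x^{-k}$, so $\Lambda(p)\in2\Z$.

Let $\Lambda_S(p)=F_S\cdot p(y)F_S$ be the part of \eqref{eq:Lambda} coming from the roots of $R$, and put $s_j=\Lambda_S(y^j)$. Thus $s_0=-F_C^2\in[0,a]$. If $\eta\ne t$ is a root of $R$, then $\mu(\eta)>0$, because $-\mu(\eta)$ is a Galois conjugate of $a$. We call $c\in\Z$ {\it admissible} if
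$$\Lambda_S((y-c)p)\in2\Z\quad\text{for all }p\in\Z[y].$$

\begin{lemma}\label{lem:interlace}
Assume $t<5/2$. If $\deg S=10$, put $P=R$. Otherwise suppose that $c=2\cos\vartheta\in\{0,\pm1\}$ is admissible, and put $P=(y-c)R$. Let $\eta_1<\dots<\eta_l$ be the roots of $P$ other than $t$. Then there is a monic $B\in\Z[y]$ of degree $l-1$ such that:

1) the roots of $B$ are real, and the $j$-th one lies in $[\eta_j,\eta_{j+1}]$;

2) $B(t)\le\frac49P'(t)$;

3) $F_C=0$ if $\deg S=10$ or $B(c)=0$;

4) $F_S\cdot g^kF_S=m_k+s_0\cos k\vartheta$ for $k\ge0$, where $\sum_{k\ge0}m_kx^k=(x^{-1}-x)B(y)/P(y)$ and the last term is absent if $\deg S=10$.
\end{lemma}

\begin{proof}
Put $\Lambda'(p)=\Lambda_S(p)-s_0p(c)=\Lambda_S(p-p(c))$, or $\Lambda'=\Lambda$ if $\deg S=10$. This functional is even on $\Z[y]$. It has the shape \eqref{eq:Lambda}, with weights $\mu'(\eta_j)\ge0$ of sum $a$. Hence $\Lambda'(1)=0$ and
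$$0<\Lambda'(y)=\sum\mu'(\eta_j)(t-\eta_j)\le\tfrac89(t+2)<4,$$
so $\Lambda'(y)=2$. It follows that
$$\frac a{z-t}-\sum_j\frac{\mu'(\eta_j)}{z-\eta_j}=\sum_{k\ge0}\frac{\Lambda'(y^k)}{z^{k+1}}=\frac{2B(z)}{P(z)}$$
with $B$ monic and integral of degree $l-1$. The residues at $t$ and $c$ give 2) and 3). There is a zero between any two consecutive poles with negative residues, and $B(c)=0$ if $c$ is not a pole. This gives 1). For 4), put $z=x+x^{-1}$ and expand in powers of $x$.
\end{proof}

\section{An automorphism with dynamical degree $\tau_8$}\label{sect:real}

In this section, we prove the existence part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:real}
Some Enriques surface automorphism acts on $E$ with characteristic polynomial $(x-1)^3(x+1)S_8(x)$.
\end{theorem}

We construct a datum. Write $D_4$ in the usual coordinates $z_1,\dots,z_4$, where $z_i^2=-1$, and put $d=\frac12(z_1+z_2+z_3+z_4)\in D_4^*$.

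\medskip\noindent
{\bf The isometry of $E$.} Let $M$ have basis $F_0,\dots,F_5$, with $F_i\cdot F_j=0,1,1,1,2,3$ for $|i-j|=0,\dots,5$. It is even, of signature $(1,5)$ and determinant $-4$. Define $F_k$ for all $k\in\Z$ by
$$F_{k+3}=F_{k+1}+2F_k+F_{k-1}-F_{k-3}.$$
The vectors $F_1,\dots,F_6$ have the same Gram matrix, so $gF_k=F_{k+1}$ is an isometry with characteristic polynomial $S_8$. We have $F_0\cdot F_k=5,7,12$ for $k=6,7,8$. The vectors $v_k=\frac12(F_{k+2}-F_{k-2})$ lie in $M^*$ and satisfy $v_{k+1}-v_{k-1}=F_k$.

Let $g$ act on $D_4$ by changing the sign of $z_1$, and put $e_k=v_k+g^kd$. Then
\begin{equation}\label{eq:e}
F_k=e_{k+1}-e_{k-1},\qquad e_0\cdot e_k=-2,-1,-2,-2,-3\quad(k=0,\dots,4).
\end{equation}
Adjoining $e_0,e_1$ to $M\oplus D_4$ gives a $g$-stable even overlattice of index $4$. It is unimodular, so we take it as $E$. Since $F_0\cdot F_1>0$, we have $g\in{\rm O}^+(E)$.

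\medskip\noindent
{\bf The isometry of $I$.} Let $T$ have basis $\beta_0,\dots,\beta_3$, where $\beta_{k+4}=-\beta_k$ and $\beta_k\cdot\beta_{k+j}=-2,-2,0,2$ for $j=0,1,2,3$. Its Gram matrix has the double eigenvalues $-2\pm2\sqrt2$, so $T$ has signature $(2,2)$ and determinant $16$. Let $\alpha_k$ $(k\in\Z/4)$ be four orthogonal roots. Using a second copy of $D_4$, put
$$N=\Big(\bigoplus\Z\alpha_k\oplus D_4\Big)+\Z\Big(z_1+\tfrac12\sum\alpha_k\Big).$$
This lattice is odd of determinant $16$, and the vectors in the added coset have square $\le-3$. So $N$ has no vector of square $-1$, and its roots are the $\pm\alpha_k$ and those of $D_4$. Define $\varphi$ by
$$\beta_k\mapsto\beta_{k+1},\qquad\alpha_k\mapsto\alpha_{k+1},\qquad z_1\mapsto z_2\mapsto-z_1,\qquad z_3\leftrightarrow z_4 .$$
Put $d_k=\varphi^kd$ and $u_k=\frac12(\beta_k+\alpha_k)+d_k$ for $k\in\Z/8$. These vectors lie in $(T\oplus N)^*$, and
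\begin{equation}\label{eq:u}
u_0\cdot u_k=-2,-1,0,0,-1\quad(k=0,\dots,4).
\end{equation}
Adjoining them to $T\oplus N$ gives a $\varphi$-stable integral overlattice of index $16$ in which $N$ is primitive. It is odd and unimodular, so we take it as $I$. Let $\omega\in T\otimes\C$ be an eigenvector of $\varphi$ for $e^{3\pi i/4}$. It defines a positive plane, and $I\cap\omega^\perp=N$ because $x^4+1$ is irreducible.

\medskip\noindent
{\bf The gluing.} Since $(x^2-1)S_8\equiv x^8-1 \bmod 2$, we have $\bar e_{k+8}=\bar e_k$. By \eqref{eq:e} and \eqref{eq:u}, the $\bar e_k$ and the $\bar u_k$ are nonsingular and have the same circulant Gram matrix, with first row $(0,1,0,0,1,0,0,1)$. This matrix is invertible over $\F_2$, because the row has odd weight.

The orthogonal complement of the $\bar e_k$ in $V$ is spanned by the classes of $z_2-z_3$ and $z_3-z_4$. In $I$, the vectors
$$b_j=z_j+\sum_{k=0}^3(z_j\cdot d_k)\alpha_k\qquad(1\le j\le4)$$
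are orthogonal to all $u_k$. We have $b_j^2=-3$ and $b_3\cdot b_4=-2$, and the other products vanish. So $\bar w=\sum\bar b_j$, and the nonzero vectors orthogonal to the $\bar u_k$ in $V(I)$ are the three classes of the $b_i+b_j$, $i\ne j$. They are fixed by $\bar\varphi$, which permutes the $\bar b_j$ as $(12)(34)$.

Thus both complements are planes with trivial action and three nonsingular vectors. Hence $\bar e_k\mapsto\bar u_k$ extends to an equivariant isometry $\theta$, and $(g,\varphi,\theta,\omega)$ is a datum.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $r$ be a nodal root, say $\theta(\bar r)=\bar\alpha$. We claim that the sequence $n_k=r\cdot F_k$ does not take both signs. We have
$$n_k\equiv\alpha\cdot(u_{k+1}-u_{k-1}) \bmod 2 .$$
If $\alpha=\pm\alpha_l$, the parity of $n_k$ alternates. If $\alpha\in D_4$, the parity is constant, since $d_{k+1}-d_{k-1}=\pm z_1\pm z_2$.

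Suppose all $n_k$ are even. Then the projection $r_S$ lies in $2M^*$. Squares in $M^*$ are integers, as they are in $D_4^*$, so $r_S^2\in4\Z$. As $r_S^2\ge-2$, we get $r_S^2\ge0$. So $\pm r_S$ lies in the closed positive cone, and the claim holds.

In the other cases no two consecutive $n_k$ vanish. If the claim fails, then $n_in_j<0$ for some $j-i\in\{1,2\}$. Here $F_i\cdot F_j=1$, and the projection of $r$ to $\langle F_i,F_j\rangle$ has square $2n_in_j\le-2$. So $r=\pm(F_j-F_i)$. Up to sign and a power of $g$, two possibilities remain.

If $r=F_1-F_0$, then $(n_0,n_1,n_2)=(1,-1,0)$, and the parity is neither constant nor alternating. If $r=F_1-F_{-1}$, then $(n_0,n_1)=(0,-1)$, so $\alpha=\pm\alpha_l$. But $r\cdot e_1$ and $r\cdot e_2$ are both odd by \eqref{eq:e}, whereas $\alpha_l\cdot u_k$ is odd only for $k\equiv l \bmod 4$. This proves the claim.

Put $H_0=F_0+\dots+F_5$. By the claim, $(r\cdot H_0)(r\cdot gH_0)>0$ for every nodal root $r$ outside $M^\perp=D_4$. The vector $\rho=z_2+2z_3+3z_4$ is fixed by $g$ and orthogonal to no root of $D_4$. Root hyperplanes are locally finite in the positive cone, so Proposition \ref{prop:torelli} 2) applies to $H=H_0+\varepsilon\rho$ for small $\varepsilon>0$.
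\end{proof}

\section{Ruling out $\tau_1,\dots,\tau_7$}\label{sect:out}

In this section, we prove the lower bound in Theorem \ref{thm:main}. Let $(g,\varphi,\theta,\omega)$ be a datum with $\tau=\tau_i$, where $1\le i\le7$. We keep the notation of Section 4. By Proposition \ref{prop:torelli} 1), it is enough to find a root which is both nodal and crossing. Note that $Q(g)F$ and $Q(g)F_S$ are crossing when $Q(\tau)Q(\tau^{-1})<0$.

\begin{lemma}\label{lem:C}
1) If $i=3$, then $C$ has only the roots $\pm1$. If $i=4$, then $C=x^2\pm1$. If $i=2,5,7$, then $\Phi_n$ divides $C$ for at most one $n\ge3$. Here $n\in\{3,4,6,12\}$ for $i=2,7$, while $n\in\{3,4,6,10\}$ and $\Phi_n^2\nmid C$ for $i=5$.

2) For $i=2,4,5$, the integer $c=1,0,3$ respectively is admissible. For $i=7$, some $c\in\{0,-1\}$ is admissible and satisfies $(y-c)E_S^*\subset E_S$.
\end{lemma}

\begin{proof}
1) We apply Lemma \ref{lem:square}, with $|S(\pm1)|=|R(\pm2)|$ read from Table \ref{tab:salem}. For $i=3$ it forces $C(-1)=0$. For $i=5$ it forces $C(-1)=0$ or $C=\Phi_{10}$. For $i=4$ it excludes $\Phi_1^2,\Phi_2^2,\Phi_3,\Phi_6$. For $i=2,7$ it excludes $\Phi_5,\Phi_8,\Phi_{10},\Phi_3\Phi_4,\Phi_3\Phi_6,\Phi_4\Phi_6$.

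2) Let $i=2,5,7$. By (L1), the product $C_0$ of the distinct irreducible factors of $C$ kills $E_S^*/E_S$. We check that $C_0$ divides $y-c$ in $\Z[x]/(S)$. In this ring $y-k$ divides $R(k)$ for $k\in\Z$, and $\Phi_1,\Phi_2,\Phi_3,\Phi_4,\Phi_6$ divide $y-2,y+2,y+1,y,y-1$ respectively.

For $i=2$, the elements $\Phi_1,\Phi_2,\Phi_4$ are units. Also $y+1$ divides $2$, hence $y-1$, and $\Phi_{12}$ divides $y(y^2-3)=y+1$.

For $i=7$, the elements $\Phi_1,\Phi_2,\Phi_6$ are units, and $\Phi_{12}$ divides $(y-1)(y^2-3)=y$. We take $c=-1$ if $n=3$, and $c=0$ otherwise.

For $i=5$, the elements $\Phi_1,\Phi_4$ are units. Also $y\pm1$ divides $2$ and $y+2$ divides $5$, so they are coprime and both divide $y-3$. Finally $\Phi_{10}$ divides $y^2-y-1$, hence $y(y^2-y-1)=2y-1$, hence $2(y^2-y-1)-(y-1)(2y-1)=y-3$.

Thus $v=(y-c)p(y)F_S\in E_S$ for $p\in\Z[y]$. As $S(1)=-1$, the operator $(1-g)^{-1}$ preserves $E_S$. Its sum with its adjoint is $1$, so $F_S\cdot v=2F_S\cdot(1-g)^{-1}v$ is even.

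Now let $i=4$. If $C=x^2+1$, then $\Lambda_S(yp)=\Lambda(yp)$ is even. If $C=x^2-1$, then $\Lambda(R)=2\mu(2)-2\mu(-2)$ is even, so $\mu(2)=\mu(-2)$. Then $\Lambda(yR)=8\mu(2)$ is even, and so is $s_j=\Lambda(y^j)+\mu(2)(2^j+(-2)^j)$ for every $j\ge1$.
\end{proof}

By Lemma \ref{lem:C} 1) and Table \ref{tab:salem}, Theorem \ref{thm:nodal} applies for $i=1,\dots,7$ with
$$n=7,\ 5,\ 15,\ 9,\ 3,\ 9,\ 7$$
respectively. From now on $n$ has this value.

\begin{theorem}\label{thm:six}
For $i\ne5$, no Enriques surface automorphism has dynamical degree $\tau_i$.
\end{theorem}

\begin{proof}
Let $i=3$. No root of $R$ lies in $[-\frac12,\frac12]$, so \eqref{eq:Lambda} gives
$$0<2F\cdot F_2=\Lambda(y^2)=\sum\mu(\eta)(t^2-\eta^2)\le\tfrac89(t^2-\tfrac14)<4 .$$
Hence $r=F_2-F_0$ is a crossing root. Since $g^2=1$ on $E_C$, it lies in $E_S$. So $\bar r\in V_{15}$, and $r$ is nodal.

For the other five numbers we use Lemma \ref{lem:interlace}, where $\deg B\le3$. By Kronecker's theorem, the root sets of the irreducible factors of $B$ are, up to a common sign, among
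\begin{gather*}
\{0\},\quad\{1\},\quad\{\pm\sqrt2\},\quad\{\pm\sqrt3\},\quad\{-1.618,\,0.618\},\\
\{-1.802,\,-0.445,\,1.247\},\quad\{-1.879,\,0.347,\,1.532\}.
\end{gather*}
Table \ref{tab:B} lists all $B$ satisfying 1) of that lemma. Those which also satisfy 2) give the following six cases.
$$\begin{array}{c|l|l|l}
i&B/P&m_1,m_2,\dots&Q(x)\\ \hline
1&(y^3-2y)/R&1,1,1,1,2&x^4-x^2-1\\
2&(y+1)/R&1,1,1&x^3-1\\
4&(y^2+y-1)/R&1,1&x^2-1\\
6&(y^3-3y)/R&1,1,1,2,3,4,7&x^7-x^4-x^3-x+1\\
7&y/R&1,1,2,2&x^2-1\\
7&(y^2+y-1)/((y+1)R)&1,1,1,2,3&x^3-1
\end{array}$$

Put $r=Q(g)F_S$. In the first five rows $F_S=F$, so $r\in E_S$. In the last row $c=-1$, so $r\in E_S$ by Lemma \ref{lem:C} 2), and the terms $s_0\cos k\vartheta$ cancel in $r\cdot g^kr$. In every row the listed $m_k$ give $r^2=-2$, and $Q(\tau)>0>Q(\tau^{-1})$. So $r$ is a crossing root.

Modulo $2$, the polynomial $S$ divides $\Phi_nQ$, so $\bar r\in V_n$. In the three rows with $n=7$ we find $r\cdot gr=0$, $r\cdot g^2r=0$ and $r\cdot g^2r=-2$ respectively. Hence $r$ is nodal in every row, by Theorem \ref{thm:nodal}.
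\end{proof}

Only $\tau_5$ is left. Here $\dim V_3\le8$ and $V_3=\bar K$, with $K$ as in Lemma \ref{lem:three}. As a module over $\F_2[x]$, the space $V_3$ is a sum of {\it blocks} $\F_2[x]/(\Phi_3^l)$. These are the Jordan blocks, of size $l$, of the unipotent part of $\bar g$ over $\F_4=\F_2[\bar h]$. If $K=A_2^k$, the summands give lines over $\F_4$. The block sizes are then the lengths of the cycles of $\varphi$ on the summands, and they are powers of $2$.

\begin{lemma}\label{lem:J}
Suppose that $V=V_1\oplus V_3$ and $K=A_2^4$, and that $\varphi$ permutes the four summands cyclically. Then $\bar g\ne1$ on $V_1$.
\end{lemma}

\begin{proof}
By (L1), $K^\perp=J(3)$ with $J$ unimodular of signature $(2,2)$. Moreover, $J/3J$ has an orthogonal basis of vectors of square $-1$, permuted cyclically up to sign. The order of $\varphi|J$ is a power of $2$, so its characteristic polynomial is $x^4\pm1$.

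We have $V_1=\bar w^\perp/\langle\bar w\rangle$, computed inside $J/2J$. Suppose $\bar\varphi=1$ on $V_1$. Then $(\varphi+1)^3=0$ on $J/2J$, so $\psi_\pm=\frac12(1\pm\varphi)(1+\varphi^2)$ map $J$ into itself. For $x^4+1$ this is absurd, since $\det\psi_+=\frac12$.

For $x^4-1$, let $j_\pm\in J$ be primitive eigenvectors for $\pm1$. Then $\psi_\pm$ is twice the projection onto $j_\pm$, so $j_\pm^2$ divides $2$. Modulo $3$, the vector $j_\pm$ is a signed sum of the four basis vectors, so $j_\pm^2\equiv-1 \bmod 3$. As $\omega$ is not a multiple of a real vector, $\delta\ne\pm1$, and so $j_\pm\in N$ has negative square. Hence $j_\pm^2=-1$, and their complement in $J$ has an orthonormal basis $j,\varphi j$. Then $w\equiv j_++j_-+j+\varphi j \bmod 2$, and $\varphi$ moves the class of $j_++j$ in $V_1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:five}
No Enriques surface automorphism has dynamical degree $\tau_5$.
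\end{theorem}

\begin{proof}
Since $3$ is admissible and $R(3)=10$, we have $s_0\in\frac15\Z$ and
$$s_1\equiv3s_0,\qquad s_2\equiv-s_0\qquad\bmod 2\Z .$$
The roots of $R$ are $t\approx2.1701$, $0.3111$ and $-1.4812$. Apply $\Lambda_S$ to the three monic quadratic factors of $R$, and use $\mu>0$ and $a\le8/9$. With coefficients rounded to three decimals, we get
\begin{gather*}
0.689s_1+3.214s_0<s_2<2.481s_1-0.675s_0,\\
s_2\le6.033-1.170s_1+0.461s_0 .
\end{gather*}
In particular $2.17s_0<s_1<3.25-1.48s_0$. This leaves five pairs $(s_0,s_1)$.
$$\begin{array}{c|ccccc}
(s_0,s_1)&(0,2)&(\frac15,\frac35)&(\frac15,\frac{13}5)&(\frac25,\frac65)&(\frac35,\frac95)\\[2pt] \hline
\text{range of }s_2&[1.3,3.7]&[1.0,1.4]&[2.4,3.1]&[2.1,2.8]&[3.1,4.1]
\end{array}$$
By the congruence for $s_2$, the triple $(s_0,s_1,s_2)$ is $(0,2,2)$ or $(\frac35,\frac95,\frac{17}5)$.

\medskip
{\it Case $(0,2,2)$.} Here $F\in E_S$, and $F\cdot F_k=1,1,1,2,2$ for $k=1,\dots,5$. The Gram determinant of $F_0,\dots,F_5$ is $-5$, and that of $F_1,\dots,F_5$ is $4$. So $F_0,\dots,F_5$ is a basis of $E_S$, and $E_C=A_4$ by (L2). The vector $v\in E_S^*$ dual to $F_0$ has square $-4/5$. From $S(g)F=0$ we get
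$$v\cdot F_k=1,1,1,0,0,0,0,0,-1,-1\qquad(k=-2,\dots,7).$$
Hence $(g^2-g^{-2})v=F_3$, and $v$ is crossing.

The coset of $A_4$ glued to $v$ contains ten vectors $z$ of square $-6/5$. Up to a common sign, they are the permutations of $\frac15(3,3,-2,-2,-2)$. Each $v+z$ is a crossing root of $E$. Reduction modulo $2$ makes sense for $v$ and $z$, as their denominators are odd, and $\bar z$ runs through all nonsingular vectors of $\bar A_4$.

Now $V_3=\bar E_S\oplus W$. Here $\bar E_S$ is a block of size $3$, and $W\subset\bar A_4$ is zero or a block of size $1$, whose nonzero vectors are nonsingular. So $K\neq A_2^k$, and $K$ has a summand $K'=E_6$ or $E_8$. Every root with class in $\bar K'$ is nodal.

We have $V_3=\bar K'+W$. This is clear unless $K=E_6\oplus A_2$. In that case $\bar K'$ is a block of size $3$, so it cannot contain the direct summand $W$, and it meets $W$ trivially. Choose $e\in W$ with $\bar v+e\in\bar K'$. If $e\ne0$, one of the roots $v+z$ is nodal. If $e=0$, then all $\bar F_k$ lie in $\bar K'$, and the crossing root $F_1-F_0$ is nodal.

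\medskip
{\it Case $(\frac35,\frac95,\frac{17}5)$.} Since $(5F_S)^2$ is odd, $5$ does not kill $E_S^*/E_S$. By the proof of Lemma \ref{lem:C}, $\Phi_3$ or $\Phi_6$ divides $C$. So the eigenvalues of $y$ on $E_C$ lie in $\{\epsilon,2,-2\}$, for one sign $\epsilon=\pm1$. By \eqref{eq:Lambda}, $0<\Lambda(y)<4$ and $0<\Lambda(y^2)\le s_2$, so both equal $2$. Comparing $\Lambda$ and $\Lambda_S$ on $1,y,y^2$ gives
$$(\mu(\epsilon),\mu(2),\mu(-2))=\begin{cases}(\frac13,0,\frac4{15})&\text{if }\epsilon=1,\\[2pt](\frac13,\frac16,\frac1{10})&\text{if }\epsilon=-1.\end{cases}$$

The vector $r=F_2-F_0$ is a crossing root with $\bar r\in V_3$ and $r_C^2=-1$. As $S$ takes the value $2$ at the roots of $\Phi_3\Phi_6$, we have $S(g)r=2r_C$. This vector has square $-4$, so it is not in $2E$. Therefore $V_3$ is a single block of size $4$, generated by $\bar r$. If $K=E_8$, then $r$ is nodal. Otherwise $K=A_2^4$ with cyclically permuted summands, which we now assume.

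Suppose $\epsilon=1$. Then $E\otimes\Z_2$ has an orthogonal summand of rank $2$ which reduces to $V_1$. The component of $F$ in it is an eigenvector of $g$ of square $-4/15$. Its class is singular, nonzero and fixed by $\bar g$. This forces $\bar g=1$ on the plane $V_1$, contrary to Lemma \ref{lem:J}.

So $\epsilon=-1$. For $k=0,\dots,5$ we have
$$10F_S\cdot g^kF_S=6,9,11,14,21,29,\qquad10F_C\cdot g^kF_C=-6,1,-1,-4,-1,1.$$
Thus $F\cdot F_k=0,1,1,1,2,3$, and $r\cdot g^kr$ is even for $k=1,2,3$. On $V_3$ we have $g^8+g^4+1=0$. So for $u\in V_3$ the products $b_k=u\cdot g^ku$ satisfy $b_4=q(u)$ and $b_{k+4}=b_k+b_{k-4}$. Let $\alpha$ be a root of $K$. Both $\bar r$ and $\bar\alpha$ have $(b_0,\dots,b_4)=(0,0,0,0,1)$, so all their $b_k$ agree. Writing $\bar\alpha=p(g)\bar r$, we conclude that
$$p(x)p(x^{-1})=1\quad\text{in }\F_2[x]/(\Phi_3^4).$$

This ring is the unramified quadratic extension of $\F_2[y]/(y+1)^4$. So the norm is onto on units, and the equation has $192/8=24$ solutions. The element $x$ is a solution of order $12$, and $1+S=1+(y+1)^3$ is a solution of order $2$ different from $x^6$. Hence $p=x^k$ or $p=x^k(1+S)$. So one of $r$ and $r-S(g)r=r_S-r_C$ is nodal. Both are crossing roots.
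\end{proof}

Theorem \ref{thm:main} now follows from Theorems \ref{thm:MOR}, \ref{thm:real}, \ref{thm:six} and \ref{thm:five}.

\appendix
\section{Tables}

\begin{table}[htp]
\caption{The candidates below $\tau_8$}\label{tab:salem}
{\footnotesize
\begin{tabular}{|c|c|c|l|l|l|}
\hline
$i$&$\tau_i$&$t$&$R(y)$&$R(-2),\dots,R(2)$&$S \bmod 2$\\ \hline
1&1.3510&2.0912&$y^5-y^4-5y^3+4y^2+4y-1$&$-1,2,-1,2,-1$&$\Phi_3^2\Phi_7$\\
2&1.4013&2.1149&$y^3-4y-1$&$-1,2,-1,-4,-1$&$\Phi_3\Phi_5$\\
3&1.4250&2.1268&$y^4-y^3-4y^2+2y+3$&$7,-1,3,1,-1$&$\Phi_{15}$\\
4&1.4580&2.1439&$y^4-5y^2-y+4$&$2,1,4,-1,-2$&$\Phi_1^2\Phi_9$\\
5&1.5061&2.1701&$y^3-y^2-3y+1$&$-5,2,1,-2,-1$&$\Phi_3^3$\\
6&1.5329&2.1853&$y^5-y^4-6y^3+4y^2+8y-1$&$-1,-1,-1,5,-1$&$\Phi_5\Phi_9$\\
7&1.5560&2.1987&$y^3-y^2-4y+3$&$-1,5,3,-1,-1$&$\Phi_7$\\ \hline
\end{tabular}}
\end{table}

\begin{table}[htp]
\caption{The interlacing polynomials $B$, with $B(t)$ in brackets. Here $\Psi_5=y^2+y-1$ and $\Psi_7=y^3+y^2-2y-1$.}\label{tab:B}
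{\footnotesize
\begin{tabular}{|c|c|l|c|p{5.4cm}|}
\hline
$i$&$c$&$\eta_1,\dots,\eta_l$&$\frac49P'(t)$&$B$\\ \hline
1&--&$-1.97,-0.78,0.22,1.44$&6.30&$y(y^2-2)$ [4.96], $y(y^2-1)$ [7.05], $\Psi_7$ [8.34], $y\Psi_5$ [11.4]\\ \hline
2&$1$&$-1.86,-0.25,1$&4.67&$y^2-1$ [3.47], $\Psi_5$ [5.59], $y(y+1)$ [6.59]\\ \hline
4&$0$&$-1.78,-1.22,0,0.86$&16.2&$y\Psi_5$ [12.3], $(y+1)\Psi_5$ [18.0]\\ \hline
6&--&$-1.97,-1.10,0.12,1.77$&5.25&$y(y^2-3)$ [3.88], $(y+1)(y^2-3)$ [5.66], $y(y^2-2)$ [6.07], $(y+1)(y^2-2)$ [8.84], $\Psi_7$ [9.84], $y\Psi_5$ [13.0], $(y+1)\Psi_5$ [19.0]\\ \hline
7&$0$&$-1.91,0,0.71$&5.97&$y^2$ [4.83], $\Psi_5$ [6.03], $y(y+1)$ [7.03]\\ \hline
7&$-1$&$-1.91,-1,0.71$&8.68&$\Psi_5$ [6.03], $y(y+1)$ [7.03], $(y+1)^2$ [10.2]\\ \hline
\end{tabular}}
\end{table}

\end{document}
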